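\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Generalized Newtonian fluids with rough density]{Global weak solutions for incompressible, shear-thinning fluids with a rough, transported density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible power-law fluids whose density is merely bounded and is transported by the flow. In three dimensions, monotone operator theory yields weak solutions for exponents $p\ge 11/5$. We prove global existence for large data in three situations: for $p\ge 9/5$, vacuum being allowed; for $p\ge(3+\sqrt{29})/5\approx1.68$, if the density is bounded away from zero; and in the whole range $p>6/5$, if the domain is $C^1$ and the ratio of the extreme densities is below a constant depending only on the domain. We also give explicit intermediate conditions and treat the planar case.
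\end{abstract}

\maketitle

\section{Introduction}

The viscosity of many liquids depends on the shear rate $D$. A typical law for the extra stress tensor is
\[S=\mu(\rho)\,(\delta+|D|)^{p-2}D,\]
where $\rho$ is the density, $\delta\ge0$, and $p<2$ for shear-thinning fluids. For constant density the theory of weak solutions is well developed. In three dimensions, monotone operators cover $p\ge 11/5$ \cite{La,JLL}, the $L^\infty$-truncation covers $p>8/5$ \cite{Wo}, and the parabolic Lipschitz truncation covers $p>6/5$ \cite{DRW,BDS}. The last range is the one in which the energy makes the convective term compact. Much less is known for a variable density. Weak solutions were constructed for $p\ge12/5$ in \cite{FGO}, for periodic flows with $p\ge2$ in \cite{GG}, and for $p\ge11/5$ by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}, see also \cite{FMR}. A truncation-free method of Zhikov \cite{Zh,ZP2} reaches $p>(3+\sqrt{39})/5\approx1.85$ for homogeneous fluids; see also the note \cite{ZP} on variable densities, which we were not able to consult. We know of no large-data result for transported densities with $p\le 9/5$. The obstacle is that the equations control $\partial_t(\rho u)$ and not $\partial_tu$. As Abels and Breit \cite{AB} point out, this prevents the use of the Lipschitz truncation even for the regular densities of a diffuse interface model, for which they reach $p>8/5$.

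In this paper we make the Lipschitz truncation available for densities without any regularity. We follow the strategy used by Lengeler \cite{Le} for a fluid bounded by an elastic shell. One perturbs $S$ by a small multiple of $|D|^2D$, one treats the time-dependent inertia by time averages whose commutators cost only spatial derivatives, and one identifies the stress by the solenoidal truncation of \cite{BDS} in cylinders that do not meet the moving structure. In our problem the moving structure is the density, and it may meet every cylinder. This causes three difficulties. First, no purely local argument can work, see Remark \ref{rem:local}. We need a global estimate for half a time derivative of $u$. Second, this estimate has to pass through a pressure equation with measurable coefficients. We mollify the pressure at the position-dependent scale where viscosity and inertia balance, which reduces the Stokes-type system to a scalar equation covered by De Giorgi's theorem. Third, cylinders of constant density appear only after a blow-up, and the velocity has to be corrected before \cite{BDS} applies. Half time derivatives in parabolic problems are classical \cite{Ka}, and weights built from the data were used for steady fluids in \cite{BBS}.

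The result is Theorem \ref{thm:main}. It does not cover arbitrarily large density ratios for $6/5<p<(3+\sqrt{29})/5$, nor vacuum for $p<9/5$. These cases remain open.

Subsections 1.1 and 1.2 contain the system and its energy estimates. Section 2 provides time-independent tools. In Section 3 we state and prove the theorem. Subsection 3.1 deals with compactness, and Subsection 3.2 with a Galerkin scheme, which settles $p\ge9/5$. Subsection 3.3 gives the time regularity of the regularized system, and Subsection 3.4 removes the regularization. Two auxiliary facts are recorded in the appendix.

Throughout, $d\in\{2,3\}$, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $I=(0,T)$ with $T<\infty$ arbitrary. By $\V$ we denote the solenoidal fields in $C_0^\infty(\Omega)$, and by $H$ and $V_r$ their closures in $L^2$ and $W^{1,r}$. Functions are extended by zero unless we say otherwise. The norms of $L^r(\R^d)$ and $L^r(\R^{1+d})$ are written $\norm{\cdot}_r$ and $\norm{\cdot}_{L^r}$. The uncentered maximal operator in $x$ is $M$, and $M_rF:=(M|F|^r)^{1/r}$. An equation holds \emph{solenoidally} in an open set if it holds for smooth, compactly supported, divergence-free test fields. Standard harmonic analysis (the theorems of Littlewood--Paley, Fefferman--Stein, Marcinkiewicz, Muckenhoupt, and Stein--Weiss) is used freely, see \cite{GR,Gr}.

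\subsection{Statement of the problem}
We consider
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u&=0&&\text{in }I\times\Omega,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv S(\rho,Du)+\nabla\pi&=\rho f&&\text{in }I\times\Omega,\\
u&=0&&\text{on }I\times\partial\Omega,\\
\rho(0)=\rho_0,\qquad(\rho u)(0)&=\rho_0u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $Du$ is the symmetric gradient. We fix $p>2d/(d+2)$. The map $S:[0,\infty)\times\R^{d\times d}_{sym}\to\R^{d\times d}_{sym}$ is assumed to be continuous and to satisfy, with $c_0,c_1>0$,
\begin{itemize}
\item Growth: $|S(\rho,D)|\le c_0(1+|D|)^{p-1}$,
\item Coercivity: $S(\rho,D):D\ge c_1|D|^p-c_0$,
\item Strict monotonicity: $(S(\rho,D)-S(\rho,E)):(D-E)>0$ for $D\ne E$.
\end{itemize}
The data are \emph{admissible} if $0\le\rho_0\in L^\infty(\Omega)$, $u_0\in H$, and $f\in L^2(I\times\Omega)$. We write $\rho_*$ and $\rho^*$ for the essential infimum and supremum of $\rho_0$.

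\subsection{Formal a-priori estimates}
The density stays between $\rho_*$ and $\rho^*$. Testing with $u$ gives, for $E:=\frac12\int_\Omega\rho|u|^2\,dx$,
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\!\!\int_\Omega S(\rho,Du):Du\le \frac12\int_\Omega\rho_0|u_0|^2+\int_0^t\!\!\int_\Omega\rho f\cdot u,
\end{equation}
with equality for smooth solutions. By the inequalities of Gronwall and Korn,
\begin{equation}\label{eq:apriori}
\norm{\rho}_{L^\infty}+\norm{\sqrt\rho\,u}_{L^\infty(I,L^2)}+\norm{u}_{L^p(I,V_p)}\le c.
\end{equation}
For constant density, local bounds of this kind make $Du$ compact in measure. This fails in our setting.

\begin{Remark}\label{rem:local}
Let $S=2D$ and $\rho_n=1+n^{-1/2}\cos(nx_2)$. For large $n$ let $W_n$ be the $2\pi$-periodic solution of $i(1+n^{-1/2}\cos y)W-W''=-i\cos y$. Then $W_n\to-i\cos y/(1+i)$ in $C^1$. The fields
\[u_n=\operatorname{Re}\big[e^{in^2t}\big(n^{-1/2}+n^{-1}W_n(nx_2)\big)\big]e_1,\qquad\pi_n=n^{3/2}\sin(n^2t)\,x_1\]
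solve the differential equations in \eqref{eq:sys} with $f=0$. We have $\rho_n\to1$ and $u_n\to0$ uniformly, and $\nabla u_n$ is bounded. Yet $Du_n$ does not converge in measure in any cylinder.
\end{Remark}

\section{Rough densities}

Gluing the local graph directions of $\partial\Omega$ by a partition of unity, one finds $\nu\in C_0^\infty(\R^d,\R^d)$ and $r_0>0$ such that
\begin{equation}\label{eq:nu}
B_{2r}(x+r\nu(x))\subset\Omega\qquad\text{for }x\in\overline\Omega,\ 0<r\le r_0.
\end{equation}
See \cite{EG} for this fact and for the smoothing used in the next lemma.

\begin{Lemma}\label{lem:smooth}
Let $p\ge 3d/(d+2)$ and $u\in V_p$. There are $v_h\in\V$ such that, as $h\searrow0$,
\[v_h\to u\text{ in }V_p,\qquad\norm{v_h-u}_2^2=o(h),\qquad\norm{\nabla v_h}_\infty\le c/h.\]
\end{Lemma}
\begin{proof}
Let $r:=3d/(d+2)$, $r^*:=dr/(d-r)$, $\ell:=h^{r/d}$, and $\Phi:=\id+\ell\nu$. The Piola transform $((\det\nabla\Phi)^{-1}\nabla\Phi\,u)\circ\Phi^{-1}$ is solenoidal, and by \eqref{eq:nu} its support has distance at least $2\ell$ from $\partial\Omega$. Let $v_h$ be its mollification at scale $\ell$. Then $v_h\to u$ in $V_p\subset L^{r^*}$, $\norm{v_h-u}_r\le c\ell$, and $\norm{\nabla v_h}_\infty\le c\ell^{-d/r}$. Since $1/2=\theta/r+(1-\theta)/r^*$ with $\theta=d/(2r)<1$, interpolation gives $\norm{v_h-u}_2=o(\ell^{\theta})$.
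\end{proof}

For $K\ge1$ and $0<\eps\le1/2$ let $\mathcal C(K,\eps)$ consist of all measurable $A:\Omega\to\R^{d\times d}$ with $|A-a\id|\le\eps$ for some measurable $a:\Omega\to[1,K]$. For such $A$ and $g\in L^2(\Omega)$ we set $\Q_Ag:=\nabla\psi$, where $\psi\in H^1(\Omega)$ solves the Neumann problem
\[\int_\Omega(A\nabla\psi-g)\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in H^1(\Omega).\]
We define the \emph{De Giorgi exponent} $\alpha(\Omega,K)$ as the supremum of all $\alpha\in(0,1)$ for which there are $\eps,c>0$ such that
\begin{equation}\label{eq:decay}
\int_{\Omega\cap B_r(y)}|\Q_Ag|^2\,dx\le c\Big(\frac rR\Big)^{d-2+2\alpha}\int_{\Omega\cap B_R(y)}|\Q_Ag|^2\,dx
\end{equation}
whenever $A\in\mathcal C(K,\eps)$, $y\in\R^d$, $0<r\le R$, and $g=0$ in $B_R(y)$.

\begin{Lemma}\label{lem:alpha}
We always have $\alpha(\Omega,K)>0$. If $\Omega$ is of class $C^1$, then $\alpha(\Omega,K)\ge K^{-1/2}$ for $d=2$, and $\alpha(\Omega,K)\ge K^{-1}$ for $d=3$ and $K\le2$.
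\end{Lemma}
\begin{proof}
It suffices to consider small $R$. Flattening the boundary and reflecting evenly reduces \eqref{eq:decay} to the interior estimate for a uniformly elliptic equation. The first claim now follows from the De Giorgi--Nash theorem \cite[Chapter 8]{GT} and the inequalities of Caccioppoli and Poincar\'e.

For a $C^1$-domain and sufficiently small charts, the new coefficient is within $c\eps$ of a scalar $a\in[1,K]$. We first treat $\dv(a\nabla\psi)=0$, following \cite{PS}. Let $e(r):=\int_{B_r}a|\nabla\psi|^2$, and split $e'=e_\tau+e_\nu$ into the contributions of the tangential and the normal derivatives on $\partial B_r$. Comparison with the harmonic extension gives $e\le Kr\,e_\tau/(d-1)$. If $\bar\psi$ is the mean of $\psi$ on $\partial B_r$, then Poincar\'e's inequality on the sphere gives
\[e=\int_{\partial B_r}a(\psi-\bar\psi)\,\partial_r\psi\le r\big(Ke_\tau e_\nu/(d-1)\big)^{1/2}.\]
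For $d=2$ the second inequality yields $re'\ge2K^{-1/2}e$. For $d=3$ we get $re'/e\ge x+2/(Kx)$ with $x:=re_\tau/e\ge2/K$, hence $re'\ge(1+2/K)e$ if $K\le2$. So $e(r)\le(r/R)^{\beta}e(R)$ with $\beta=2K^{-1/2}$ and $\beta=1+2/K$, respectively. For the perturbed coefficient, comparison with the solution of the scalar equation in $B_R$ gives $e(r)\le c((r/R)^\beta+\eps^2)e(R)$. By Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gi}, every decay exponent below $\beta$ is attained if $\eps$ is small.
\end{proof}

For the rest of this section let $p<3d/(d+2)$ and
\[\sigma:=\big((d+2)p-2d\big)/4\in(0,1).\]
We shall assume one of the conditions
\begin{gather}
p\big((d+2)p-2d\big)>4\big(1-\alpha(\Omega,K)\big),\label{eq:B}\\
d=3,\quad\Omega\text{ is of class }C^1,\quad K\le K_0(\Omega).\label{eq:C}
\end{gather}
The number $K_0(\Omega)>1$ does not depend on $p$. It is fixed in the next proof.

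\begin{Lemma}\label{lem:weight}
Assume \eqref{eq:B} or \eqref{eq:C}. There are $\eps,c>0$ and $\theta>1$ such that for each $0\le F\in L^p(\R^d)$ there is a weight $\omega\ge1$ on $\R^d$ with the following properties.
\begin{itemize}
\item[(i)] $M\omega\le c\,\omega$ and $\norm{\omega}_{L^p(\Omega)}\le c(1+\norm{F}_p)$.
\item[(ii)] $\int_\Omega|\Q_Ag|^2\omega\le c\int_\Omega|g|^2\omega$ for all $g$ and all $A\in\mathcal C(K,\eps)$.
\item[(iii)] $\int_\Omega(F/\omega)^\theta M(b^2)\le c\norm{b}^2_{H^\sigma(\R^d)}$ for all $b\in H^\sigma(\R^d)$.
\end{itemize}
\end{Lemma}
\begin{proof}
We first construct $\omega$ with (i), (ii), and, for some $\sigma_0<\sigma$,
\begin{equation}\label{eq:morrey}
\fint_{B_R(y)}(F/\omega)^\theta\le cR^{-2\sigma_0}\qquad(y\in\R^d,\ R\le1).
\end{equation}

Assume \eqref{eq:B}. Choose $0<\alpha<\alpha'<\alpha(\Omega,K)$ and $\theta\in(1,p]$ such that $\sigma_0:=\theta(1-\alpha)/p<\sigma$. Take $\eps$ as in \eqref{eq:decay} for $\alpha'$, and set $\beta:=d-2+2\alpha$, $\beta':=d-2+2\alpha'$. For the annuli $D_j:=B_{2^{j+1}}(y)\setminus B_{2^j}(y)$, \eqref{eq:decay} and the $L^2$-bound of $\Q_A$ give
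\[\norm{\Q_A(g\one_{D_j})}_{L^2(D_i)}\le c\min\big(1,2^{(i-j)\beta'/2}\big)\norm{g}_{L^2(D_j)}.\]
As $0<\beta<\beta'$, the sequence $2^{-k\beta/2}\min(1,2^{k\beta'/2})$ is summable over $\mathbb Z$. Hence $\Q_A$ is bounded on $L^2(\Omega,|x-y|^{-\beta}dx)$, uniformly in $y$. Integrating in $y$, we see that it is bounded on $L^2(\Omega,W\,dx)$ for
\[W:=1+|\cdot|^{-\beta}*F^p.\]
Let $\omega:=W^{1/p}$. Interpolation between the weights $1$ and $W$ gives (ii). Since $0<\beta<d$, we have $MW\le cW$ and $\int_\Omega W\le c(1+\norm{F}_p^p)$, which gives (i). In a ball $B$ of radius $R$ we have $W\ge(2R)^{-\beta}\int_BF^p$. So $\fint_B(F/\omega)^p\le cR^{-2(1-\alpha)}$, and \eqref{eq:morrey} follows.

Assume \eqref{eq:C}. The Helmholtz projection $\Q_{\id}$ is bounded on $L^{12}(\Omega)$ \cite{SS}, hence on $L^{2p'}(\Omega)$ uniformly in $p\in(6/5,9/5)$. We apply Rubio de Francia's duality between $L^r$-bounds and weighted $L^2$-bounds for linear operators \cite[Chapter VI, Section 5]{GR}. It yields $N=N(\Omega)\ge1$ such that for each $0\le w\in L^p$ there is $\tilde w\ge0$ with
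\[\norm{\tilde w}_p\le\norm{w}_p,\qquad\int_\Omega|\Q_{\id}g|^2w\le N\int_\Omega|g|^2\tilde w\quad\text{for all }g.\]
Fix $L\ge2(1+\norm{M}_{L^p\to L^p})$ independently of $p$, and set
\[w_0:=F,\qquad w_{k+1}:=\tilde w_k+Mw_k,\qquad\omega:=1+\sum_{k\ge0}L^{-k}w_k.\]
Then (i) holds, and $\Q_{\id}$ has norm at most $(NL)^{1/2}$ on $L^2(\Omega,\omega\,dx)$. Let $K_0-1:=\eps:=(16NL)^{-1/2}$. Since $\Q_Ag=\Q_{\id}(g-(A-\id)\Q_Ag)$, a Neumann series gives (ii). As $\omega\ge F$, \eqref{eq:morrey} holds with $\sigma_0=0$ and $\theta=2$.

It remains to deduce (iii). Let $o_R(x)^2:=\fint_{B_R(x)}\fint_{B_R(x)}|b(y)-b(z)|^2\,dy\,dz$. Then $\norm{o_R}_2\le cR^\sigma\norm{b}_{H^\sigma}$, and telescoping the mean values of $b$ shows that
\[M_2b\le c\norm{b}_2+c\sum_{j\ge0}o_{2^{-j}}.\]
Since $o_R(x)\le c\,o_{2R}(y)$ for $|x-y|<R$, \eqref{eq:morrey} gives
\[\int(F/\omega)^\theta o_R^2\le c\int o_{2R}(y)^2\fint_{B_R(y)}(F/\omega)^\theta\,dx\,dy\le cR^{2(\sigma-\sigma_0)}\norm{b}_{H^\sigma}^2.\]
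Summing the square roots over $R=2^{-j}$ proves (iii).
\end{proof}

The next estimate is the core of the paper. We fix $p_1\in(2d/(d+2),p)$.

\begin{Proposition}\label{prop:ell}
Let $\omega$ be as in Lemma \ref{lem:weight} and $\rho:\Omega\to[1,K]$ be measurable. Let $X\in V_2$, $G\in L^1(\Omega)$, and $g\in L^2(\Omega)$ satisfy $\rho X=\dv G+g$ solenoidally in $\Omega$. Then
\[\int_\Omega\frac{|X|^2}\omega\le c\int_\Omega\frac{M_{p_1}(\nabla X)\,MG+|g|^2}{\omega}+c\norm{G}_1^2,\]
where $c$ depends only on $\Omega$, $K$, $p$, and $p_1$.
\end{Proposition}
\begin{proof}
Set $e:=(M_{p_1}(\nabla X)\,MG)^{1/2}$, $\gamma:=dp_1/(d-p_1)>2$, and $L:=1+\norm{\nu}_\infty$. Let $0<r_1<\delta\le\min(r_0,1/(4L))$. The number $\delta$ is fixed in Step 3, and no constant depends on $r_1$.

\emph{Step 1: The viscous scale.} Put
\[a(x,\ell):=\sup_{R\ge\ell}\Big(\fint_{B_R(x)}|\nabla X|^{p_1}\Big)^{1/p_1},\qquad b(x,\ell):=\fint_{B_{L\ell}(x)}|G|.\]
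Call $(y,\ell)\in\Omega\times(0,\delta]$ \emph{viscous} if $\ell^2a(y,\ell)\le b(y,\ell)$, and define
\[r(x):=\max\Big(r_1,\ \sup_{(y,\ell)\text{ viscous}}\big(\ell-\delta|x-y|\big)\Big).\]
This function is $\delta$-Lipschitz with values in $[r_1,\delta]$. Let $x\in\Omega$ and $r=r(x)$. If $2r\le\delta$, then $(x,2r)$ is not viscous, so $b(x,2r)^2\le4r^2a(x,2r)b(x,2r)\le4r^2e(x)^2$. If $2r>\delta$, then $b(x,r)/r\le c\norm{G}_1$. In both cases
\begin{equation}\label{eq:b}
b(x,r(x))/r(x)\le c\,(e(x)+\norm{G}_1).
\end{equation}

\emph{Step 2: The oscillation of $X$.} Let $O(x):=\fint_{B_{Lr(x)}(x)}|X(y)-X(x)|\,dy$. We claim that for $Y\in L^2(\Omega)$
\begin{equation}\label{eq:osc}
\int_\Omega O\,|Y|\le c\int_\Omega\big(e+r_1M(\nabla X)\big)M_{\gamma'}Y.
\end{equation}
Where $r=r_1$ we have $O\le cr_1M(\nabla X)$ a.e. For the remaining set we apply Vitali's lemma to the balls $B_{\ell/\delta}(y)$ with $(y,\ell)$ viscous. It gives disjoint balls $B_i=B_{\ell_i/\delta}(y_i)$ of this family such that each $B_{\ell/\delta}(y)$ lies in some $5B_i$ with $\ell\le2\ell_i$. If $r(x)>r_1$, some viscous pair satisfies $\ell-\delta|x-y|>r(x)/2$. Hence $x\in5B_i$ and $r(x)\le4\ell_i$ for some $i$, so that $B_{Lr(x)}(x)\subset6B_i$. With $F_i:=|X-\fint_{6B_i}X|\one_{6B_i}$ we get $O\le2\sum_i\one_{6B_i}MF_i$ a.e.\ in $\{r>r_1\}$. The maximal theorem, the Sobolev--Poincar\'e inequality, and the viscosity of $(y_i,\ell_i)$ give
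\[\Big(\fint_{6B_i}(MF_i)^\gamma\Big)^{1/\gamma}\le c\,\ell_i\,a(y_i,\ell_i)\le c\big(a(y_i,\ell_i)\,b(y_i,\ell_i)\big)^{1/2}\le c\inf_{B_i}e.\]
Since $|B_i|\le c|B_i\cap\Omega|$, H\"older's inequality yields $\int_{6B_i}MF_i\,|Y|\le c\int_{B_i\cap\Omega}e\,M_{\gamma'}Y$. Summation over $i$ proves \eqref{eq:osc}.

\emph{Step 3: The mollified pressure.} By de Rham's theorem there is a distribution $\Pi$ in $\Omega$ with $\nabla\Pi=\dv G+g-\rho X$. Let $0\le\varphi\in C_0^\infty(B_1)$ have integral one, and set
\[\Phi_y(x):=x+r(x)(\nu(x)+y),\qquad\tilde\Pi(x):=\int\varphi(y)\,\Pi(\Phi_y(x))\,dy.\]
Integrals in $y$ denote the action of a distribution on a test function supported in $B_{r(x)}(x+r(x)\nu(x))$. This makes sense by \eqref{eq:nu}. As a smooth function of the center and the radius of this ball, $\tilde\Pi$ is Lipschitz on $\overline\Omega$, and
\[\nabla\tilde\Pi(x)=\int\varphi(y)\,\nabla\Phi_y(x)^T(\nabla\Pi)(\Phi_y(x))\,dy\qquad\text{a.e.}\]
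Here $\nabla\Phi_y(x)$ is affine in $y$, and $|\nabla\Phi_y-\id|\le c(\Omega)\delta$. We insert the equation and integrate by parts in the term containing $G$. This gives
\begin{gather*}
\nabla\tilde\Pi=-PX+F,\qquad P(x):=\int\varphi(y)\,\rho(\Phi_y(x))\,\nabla\Phi_y(x)^T\,dy,\\
|F(x)|\le c\big(b(x,r(x))/r(x)+Mg(x)+O(x)\big).
\end{gather*}
The matrix $P$ is within $c(\Omega)K\delta$ of a scalar in $[1,K]$. We fix $\delta$ so small that $A:=KP^{-T}\in\mathcal C(K,\eps)$.

\emph{Step 4: Duality.} Let $\nabla\psi:=\Q_A(AX/\omega)$ and $Y:=P^{-T}(X/\omega-\nabla\psi)$. Both $X$ and $Y$ are orthogonal to $\nabla H^1(\Omega)$, and $\int|Y|^2\omega\le c\int|X|^2/\omega$ by Lemma \ref{lem:weight} (ii). With \eqref{eq:b} and \eqref{eq:osc} we obtain
\[\int_\Omega\frac{|X|^2}\omega=\int_\Omega PX\cdot Y=\int_\Omega F\cdot Y\le c\int_\Omega\big(e+Mg+\norm{G}_1+r_1M(\nabla X)\big)M_{\gamma'}Y.\]
As $\omega$ is an $A_1$-weight and $\gamma'<2$, the operator $M_{\gamma'}$ is bounded on $L^2(\omega\,dx)$, and $M$ is bounded on $L^2(\omega^{-1}dx)$. We apply the Cauchy--Schwarz inequality, use $\omega\ge1$, and let $r_1\searrow0$.
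\end{proof}

\section{Main result}

\begin{Definition}
A couple $(\rho,u)$ is a weak solution of \eqref{eq:sys} if the norms in \eqref{eq:apriori} are finite, $0\le\rho\in C(\bar I,L^2(\Omega))$, $\rho(0)=\rho_0$, $\partial_t\rho+\dv(\rho u)=0$ in $\mathcal D'(I\times\R^d)$, and
\begin{equation}\label{eq:weak}
\int_I\!\int_\Omega-\rho u\cdot\partial_t\phi+\big(S(\rho,Du)-\rho u\otimes u\big):\nabla\phi=\int_I\!\int_\Omega\rho f\cdot\phi+\int_\Omega\rho_0u_0\cdot\phi(0)
\end{equation}
for all solenoidal $\phi\in C_0^\infty([0,T)\times\Omega)$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $p>2d/(d+2)$, and let the data be admissible. Assume that either
\begin{itemize}
\item[(a)] $p\ge3d/(d+2)$, or
\item[(b)] $\rho_*>0$, and $K:=\rho^*/\rho_*$ satisfies \eqref{eq:B} or \eqref{eq:C}.
\end{itemize}
Then \eqref{eq:sys} has a weak solution. It satisfies \eqref{eq:energy} for a.e.\ $t\in I$, and each $\rho(t)$ has the same distribution function as $\rho_0$.
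\end{Theorem}

In view of Lemma \ref{lem:alpha}, the theorem contains the following cases.
\begin{center}
\begin{tabular}{c|l|l|l}
$d$&domain&density&exponent\\\hline
3&Lipschitz&$\rho_0\ge0$&$p\ge9/5$\\
3&Lipschitz&$K<\infty$&$p\ge(3+\sqrt{29})/5$\\
3&$C^1$&$K\le2$&$p(5p-6)>4(1-1/K)$, e.g.\ $p\ge3/2$\\
3&$C^1$&$K\le K_0(\Omega)$&$p>6/5$\\
2&Lipschitz&$\rho_0\ge0$&$p\ge3/2$\\
2&$C^1$&$K<\infty$&$p(p-1)>1-K^{-1/2}$
\end{tabular}
\end{center}
There is no restriction on the size of $u_0$, $f$, or $T$, or on the variation of the viscosity. If $\rho_0$ takes two values, so does $\rho$. The solution then describes two immiscible fluids of different densities and viscosities without surface tension.

\subsection{Compactness}
The following argument is classical for $p=2$, see \cite[Chapter 2]{PLL}.

\begin{Proposition}\label{prop:comp}
Let $(\rho_n,u_n)$, $\rho_n\ge0$, solve the continuity equation in $I\times\R^d$ and satisfy \eqref{eq:apriori} uniformly, and let $\rho_n(0)\to\rho_0$ in $L^2$. Assume that for each $v$ in a dense subset of $H$ the functions $t\mapsto\int\rho_nu_n\cdot v$ are equicontinuous. Then, for a subsequence,
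\begin{align*}
\rho_n&\to\rho\text{ in }C(\bar I,L^2),&u_n&\rightharpoonup u\text{ in }L^p(I,V_p),\\
\sqrt{\rho_n}\,u_n&\to\sqrt\rho\,u\text{ in }L^2(I\times\Omega),&S(\rho_n,Du_n)&\rightharpoonup\xi\text{ in }L^{p'}(I\times\Omega).
\end{align*}
The limit solves the continuity equation, and the distribution function of $\rho(t)$ does not depend on $t$.
\end{Proposition}
\begin{proof}
By \cite{DL}, a bounded solution of the continuity equation with a velocity in $L^p(I,V_p)$ lies in $C(\bar I,L^2)$ and has a time-independent distribution function. The Arzel\`a--Ascoli theorem gives $\rho_n\to\rho$ weakly$^*$ in $L^\infty(\Omega)$, uniformly in $t$, hence in $C(\bar I,W^{-1,p'}(\Omega))$. So $\rho_nu_n\rightharpoonup\rho u$, and the limit solves the continuity equation. Moreover,
\[\norm{\rho_n(t)-\rho(t)}_2^2=\norm{\rho_n(0)}_2^2-\norm{\rho_0}_2^2-2\int(\rho_n(t)-\rho(t))\rho(t)\to0\]
uniformly in $t$. The orthogonal projections of $\rho_nu_n$ onto $H$ converge weakly, uniformly in $t$. Since $V_p$ embeds compactly into $H$, they converge in $C(\bar I,V_p')$. Pairing with $u_n$ gives $\iint\rho_n|u_n|^2\to\iint\rho|u|^2$. This turns the weak convergence of $\sqrt{\rho_n}\,u_n$ into strong convergence.
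\end{proof}

In this situation $S(\rho_n,Du)\to S(\rho,Du)$ in $L^{p'}$. Therefore the functions
\[e_n:=\big(S(\rho_n,Du_n)-S(\rho_n,Du)\big):(Du_n-Du)\ge0\]
satisfy, for each interval $J\subset I$,
\begin{equation}\label{eq:en}
\int_J\!\int_\Omega S(\rho_n,Du_n):Du_n=\int_J\!\int_\Omega\xi:Du+\int_J\!\int_\Omega e_n+o(1).
\end{equation}

\subsection{The Galerkin system}
We prove case (a). The idea of showing that the defect of the dissipation is a singular measure is Zhikov's \cite{Zh}. We combine it with a relative energy estimate on short time intervals.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Let $\V_n\subset\V$ be increasing, finite-dimensional spaces whose union is $C^1$-dense in $\V$. Choose $u_{0,n}\in\V_n$ and $\rho_{0,n}\in C^1(\overline\Omega)$ with $1/n\le\rho_{0,n}\le\rho^*+1$, converging to $u_0$ and $\rho_0$ in $L^2$. Given $w\in C(\bar I,\V_n)$, let $\rho$ be the transport of $\rho_{0,n}$ by the flow of $w$. We seek $u\in H^1(I,\V_n)$ with $u(0)=u_{0,n}$ and
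\[\int_\Omega\rho\big(\partial_tu+(\nabla u)w-f\big)\cdot v+S(\rho,Du):Dv=0\qquad\text{for all }v\in\V_n.\]
This system is locally solvable by Carath\'eodory's theorem, and the solution is unique by monotonicity. Testing with $u$ bounds it in $C(\bar I,\V_n)$ independently of $w$, so it is global. For bounded $w$ the equation bounds $u$ in $H^1(I,\V_n)$. Thus $w\mapsto u$ is compact and, by uniqueness, continuous. Schauder's theorem gives a fixed point $u_n$ with density $\rho_n$.

The couple $(\rho_n,u_n)$ satisfies \eqref{eq:energy} with equality, for its own initial data, and
\begin{equation}\label{eq:gal}
\frac d{dt}\int_\Omega\rho_nu_n\cdot v=\int_\Omega\big(\rho_nu_n\otimes u_n-S(\rho_n,Du_n)\big):\nabla v+\rho_nf\cdot v\qquad(v\in\V_n).
\end{equation}
So Proposition \ref{prop:comp} applies. By \eqref{eq:gal} and \eqref{eq:en}, the limit satisfies \eqref{eq:weak} and \eqref{eq:energy} with $\xi$ in place of $S(\rho,Du)$. We have to identify $\xi$.

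For a subsequence, the measures $(\int_\Omega e_n\,dx)\,dt$ converge weakly$^*$ to a measure $\mathcal D\ge0$ on $\bar I$. We may also assume that $\sqrt{\rho_n}\,u_n(t)\to\sqrt\rho\,u(t)$ in $L^2$ for all $t$ in a set $I_0$ of full measure that contains no atom of $\mathcal D$. For $v\in\V$ let $\mathcal E:=\frac12\int_\Omega\rho|u-v|^2$. We combine the limit of the energy identities, the limit of \eqref{eq:gal}, and the continuity equation tested with $|v|^2/2$. For $t_0<t$ in $I_0$ this gives
\begin{equation}\label{eq:rel}
\mathcal E(t)+\mathcal D([t_0,t])=\mathcal E(t_0)+\int_{t_0}^t\!\int_\Omega\rho\big(f-(\nabla v)u\big)\cdot(u-v)-\xi:D(u-v).
\end{equation}
Almost every $t_0\in I_0$ is a Lebesgue point of $\norm{\xi}_{p'}^{p'}$ and satisfies $\int_{t_0}^{t_0+h}\norm{u-u(t_0)}_{V_p}^p=o(h)$. Fix such a point, and take $v=v_h$ from Lemma \ref{lem:smooth} applied to $u(t_0)$. Then $\mathcal E(t_0)=o(h)$ and $\int_{t_0}^{t_0+h}\norm{u-v}^p_{V_p}=o(h)$. Since $p\ge3d/(d+2)$, Sobolev's inequality gives $\int|v||\nabla v||u-v|\le c\norm{u-v}_{V_p}$. Writing $(\nabla v)u=(\nabla v)(u-v)+(\nabla v)v$, we bound the spatial integral in \eqref{eq:rel} by
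\[\frac ch\,\mathcal E+ch\norm{f}_2^2+c(1+\norm{\xi}_{p'})\norm{u-v}_{V_p}.\]
Hence, uniformly for $t\in I_0\cap(t_0,t_0+h)$,
\[\mathcal E(t)+\mathcal D([t_0,t])\le o(h)+\frac ch\int_{t_0}^t\mathcal E.\]
Gronwall's lemma yields $\mathcal D([t_0,t_0+h))=o(h)$. Thus $\mathcal D$ is singular with respect to Lebesgue measure. So there are compact sets $J\subset I$ with $\mathcal D(J)=0$ and $|I\setminus J|$ arbitrarily small, and for these $\int_J\int_\Omega e_n\to0$. Therefore $e_n\to0$ in measure. Lemma \ref{lem:dm} gives $Du_n\to Du$ in measure, whence $\xi=S(\rho,Du)$.
\end{proof}

\subsection{The regularized system}
From now on we assume (b) and $p<3d/(d+2)$, so that $p<2$. We set
\[m:=\frac{p(d+2)}d\in(2,3),\qquad q:=\frac{2p}{p+1}\in(1,p),\]
and fix $s>1$ with $1/s>1/2+1/m$. Then $s<\min(q,m/2,4/3)$. The letter $\eps$ now denotes small positive exponents that may change from line to line.

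The tensor $S+n^{-1}|D|^2D$ satisfies our assumptions with exponent $4$. By case (a) the corresponding system has a weak solution $(\rho,u)=(\rho_n,u_n)$, and $\rho_*\le\rho\le\rho^*$ in $I\times\Omega$. In this subsection we omit the index $n$. All constants are independent of it. The energy inequality and interpolation give
\begin{equation}\label{eq:reg}
\norm{u}_{L^\infty(\R,L^2)}+\norm{\nabla u}_{L^p}+n^{-1/4}\norm{\nabla u}_{L^4}+\norm{u}_{L^m}+\norm{u}_{L^2(\R,H^\sigma)}\le c.
\end{equation}
For the last term we used $W^{1,p}(\R^d)\subset H^{2\sigma/p}(\R^d)$ and $\norm{u}_{H^\sigma}^2\le c\norm{u}^p_{H^{2\sigma/p}}\norm{u}_2^{2-p}$.

We extend $\rho$ constantly in time outside of $I$, so that the continuity equation holds in $\R^{1+d}$. Fix $\chi\in C_0^\infty(I)$ with $0\le\chi\le1$, and let $U:=\chi u$. Then
\begin{equation}\label{eq:U}
\partial_t(\rho U)+\dv(U\otimes\rho u)=\dv\Sigma+f_0\qquad\text{solenoidally in }\R\times\Omega.
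\end{equation}
Here $f_0:=\chi\rho f+\chi'\rho u$ is bounded in $L^2$, and $\Sigma:=\Sigma^1+\Sigma^2$ with $\Sigma^1:=\chi S(\rho,Du)$ and $\Sigma^2:=\chi n^{-1}|Du|^2Du$. We have $\norm{\Sigma^1}_{L^{p'}}\le c$ and $\norm{\Sigma^2}_{L^{4/3}}\le cn^{-1/4}$.

Let $k$ be a real, even Schwartz function on $\R$ such that $\hat k$ is supported in $\{1/2\le|\tau|\le2\}$ and $\sum_{j\in\mathbb Z}\hat k(2^{-j}\tau)^2=1$ for $\tau\ne0$. Let $\eta$ be the Schwartz function with $\eta'=k$, and let $\kappa(t):=(1+|t|)^{-2}$. For $\la\in\{1,2,4,\dots\}$ we put $k_\la(t):=\la k(\la t)$, and likewise for $\eta$ and $\kappa$. From here on, convolutions act in time only. We set $\Delta_\la:=k_\la*$ and
\begin{gather*}
X_\la:=\la^{1/2}\Delta_\la U,\qquad Z:=\Big(\sum_\la|X_\la|^2\Big)^{1/2},\\
\A_0:=M\big(\sup_\la\kappa_\la*|\nabla U|\big),\qquad\A:=\A_0+\Big(\sum_\la\big(M_{p_1}\Delta_\la\nabla U\big)^2\Big)^{1/2},\\
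b_\la:=M\big((\kappa_\la*|u|^2)^{1/2}+|u|\big),\\
d_\la(t):=\Big(\int\kappa_\la(t-t')|U(t')-U(t)|^2\,dt'\Big)^{1/2}+\min(1,\A(t)/\la)\,b_\la(t).
\end{gather*}
The function $Z$ measures half a time derivative of $U$. Note that $d_\la\le c\,b_\la$. The maximal, Littlewood--Paley, and Fefferman--Stein inequalities give
\begin{equation}\label{eq:A}
\norm{\A}_{L^p}+n^{-1/4}\norm{\A}_{L^4}\le c.
\end{equation}
By \eqref{eq:reg} and Minkowski's inequality,
\begin{equation}\label{eq:bl}
(b_\la)\text{ is bounded in }L^\infty(\R,L^2)\cap L^m(\R^{1+d})\cap L^2(\R,L^m)\cap L^2(\R,H^\sigma).
\end{equation}
For the last space, observe that the sublinear map $u\mapsto b_\la$ is bounded on $L^2$ and commutes with translations.

\begin{Lemma}\label{lem:comm}
There are fields $R_\la$, $g_\la$ with $|R_\la|\le c\,b_\la d_\la$ and $|g_\la|^2\le c\min(\A,\la)\,b_\la d_\la$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:comm}
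\Delta_\la(\rho U)+\la^{-1}\dv\eta_\la*(U\otimes\rho u)=\la^{-1/2}(\rho X_\la+g_\la)+\la^{-1}\dv R_\la\quad\text{in }\R^d.
\end{equation}
\end{Lemma}
\begin{proof}
Fix $t$. We use a spatial Lipschitz truncation in the spirit of \cite{AF}, with the same good set at all times $t'$. Let $h$ be the distance function of the closed, non-empty set $\{\A_0(t,\cdot)\le\la\}$,\footnote{It is measurable in $(t,x)$: it is continuous in $x$, and for fixed $x$ its strict sublevel sets in $t$ are projections of Borel sets.} and let
\[V(t',x):=\fint_{B_{1/2}}U(t',x+h(x)y)\,dy.\]
The maps $x\mapsto x+h(x)y$ are uniformly bi-Lipschitz, so $V(t')\in W^{1,4}(\R^d)$. In $\{h=0\}$ we have $V=U$ and $\nabla V=\nabla U$ a.e. Elsewhere $|V|\le c\fint_{B_{h(x)}(x)}|U|$ and $|\nabla V|\le c\fint_{B_{h(x)}(x)}|\nabla U|$. The ball $B_{2h(x)}(x)$ contains $x$ and a point of the good set. Hence, at time $t$,
\begin{equation}\label{eq:V}
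\kappa_\la*|\nabla V|\le c\min(\A_0,\la),\qquad\kappa_\la*|U-V|\le c\,b_\la\one_{\{\A_0>\la\}}.
\end{equation}
The field $J(t'):=\int_t^{t'}\rho u$ satisfies
\[\rho(t')-\rho(t)=-\dv J(t'),\qquad\la|J(t')|\le c\,(1+\la|t-t'|)^2\,b_\la(t).\]
We have $\Delta_\la(\rho U)-\rho\Delta_\la U=\int k_\la(t-t')(\rho(t')-\rho(t))U(t')\,dt'$. We split $U=(U-V)+V$ and use $-V\dv J=(\nabla V)J-\dv(V\otimes J)$. This gives \eqref{eq:comm} with
\begin{align*}
g_\la&:=\la^{1/2}\int k_\la(t-t')\big[(\rho(t')-\rho(t))(U-V)(t')+\nabla V(t')J(t')\big]\,dt',\\
R_\la&:=\eta_\la*(U\otimes\rho u)-\la\int k_\la(t-t')\,V(t')\otimes J(t')\,dt'.
\end{align*}
As $|\eta_\la(t)|+(1+\la|t|)^2|k_\la(t)|\le c\kappa_\la(t)$, \eqref{eq:V} yields $|g_\la|\le c\la^{1/2}\min(1,\A/\la)b_\la$. This implies the claimed bound for $g_\la$. An integration by parts shows that $\la\int k_\la(t-t')J(t')\,dt'=\eta_\la*(\rho u)(t)$. So $R_\la$ does not change if we subtract $U(t)$ from both $U(t')$ and $V(t')$. The bound for $R_\la$ now follows from \eqref{eq:V} and the Cauchy--Schwarz inequality.
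\end{proof}

\begin{Proposition}\label{prop:half}
We have $\norm{Z}_{L^q}\le c$ and $\norm{g_\la}_{L^q}+\norm{R_\la}_{L^s}\le c\la^{-\eps}$.
\end{Proposition}
\begin{proof}
We convolve \eqref{eq:U} with $\la^{-1/2}\eta_\la$ and use \eqref{eq:comm}. For a.e.\ $t$ we obtain, solenoidally in $\Omega$,
\[\rho X_\la=\la^{-1/2}\dv(\eta_\la*\Sigma-R_\la)+\la^{-1/2}\eta_\la*f_0-g_\la.\]
We divide by $\rho_*$ and apply Proposition \ref{prop:ell} with the weight $\omega$ belonging to $F=\A(t)$. In the product $M_{p_1}(\nabla X)\,MG$ the powers of $\la$ cancel. The contributions of $R_\la$ and $g_\la$ to the weighted integral are bounded by a multiple of
\begin{align*}
\int_\Omega\frac\A\omega M(b_\la d_\la)&\le c\Big(\int_\Omega\Big(\frac\A\omega\Big)^\theta M(b_\la^2)\Big)^{1/\theta}\Big(\int_\Omega M(b_\la d_\la)\Big)^{1/\theta'}\\
&\le c\norm{b_\la}_{H^\sigma}^{2/\theta}\big(\norm{b_\la}_m\norm{d_\la}_2\big)^{1/\theta'}=:N^1_\la(t).
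\end{align*}
Here we used Lemma \ref{lem:weight} (iii) and $1/m+1/2<1$. Thus $\int_\Omega|X_\la|^2/\omega\le c(N^1_\la+N^2_\la+N^3_\la)$, where
\begin{align*}
N^2_\la&:=\int M_{p_1}(\Delta_\la\nabla U)\,M(\eta_\la*\Sigma)\,dx,\\
N^3_\la&:=\la^{-1}\big(\norm{\eta_\la*f_0}_2^2+\norm{\eta_\la*\Sigma}_1^2+\norm{b_\la}_2^4\big).
\end{align*}
By \eqref{eq:bl} we have $\int_\R N_\la^1\le c\norm{d_\la}_{L^2}^{1/\theta'}$. The inequalities of Littlewood--Paley and Fefferman--Stein, together with \eqref{eq:A}, give
\[\sum_\la\int_\R N_\la^2\le c\norm{\A}_{L^p}\norm{\Sigma^1}_{L^{p'}}+c\norm{\A}_{L^4}\norm{\Sigma^2}_{L^{4/3}}\le c.\]
Since $\Sigma$ is bounded in $L^{4/3}(\R,L^1)$ and $\norm{\eta_\la}_{L^{4/3}(\R)}=c\la^{1/4}$, Young's inequality gives $\int_\R N^3_\la\le c\la^{-1/2}$.

Let $\Gamma$ be a set of frequencies and $Z_\Gamma:=(\sum_{\la\in\Gamma}|X_\la|^2)^{1/2}$. As $2/q=1+1/p$, H\"older's inequality and Lemma \ref{lem:weight} (i) yield
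\[\norm{Z_\Gamma(t)}_q^2\le c\big(1+\norm{\A(t)}_p\big)\sum_{\la\in\Gamma}(N^1_\la+N^2_\la+N^3_\la)(t).\]
On $(-1,T+1)$ we apply H\"older's inequality in time with the same exponents. Outside of this interval the $L^q$-norm of $X_\la$ is at most $c/\la$, by the decay of $k$. Therefore
\begin{equation}\label{eq:boot}
\norm{Z_\Gamma}_{L^q}^2\le c+c\sum_{\la\in\Gamma}\norm{d_\la}_{L^2}^{1/\theta'}.
\end{equation}

We use \eqref{eq:boot} twice. For $\Gamma=\{\la\}$ it gives $\norm{\Delta_\la U}_{L^q}\le c\la^{-1/2}$. Interpolation with $L^m$ yields $\norm{\Delta_\la U}_{L^2}\le c\la^{-\eps}$, where we may take $\eps<1/2$. Summation over $\la$ gives $\norm{U(\cdot+h)-U}_{L^2}\le c|h|^\eps$ for time shifts $h$. So the first term of $d_\la$ has $L^2$-norm at most $c\la^{-\eps}$. With $\vartheta:=p(1/2-1/m)\in(0,1)$, the second term has $L^2$-norm at most
\[\norm{(\A/\la)^\vartheta b_\la}_{L^2}\le\la^{-\vartheta}\norm{\A}_{L^p}^\vartheta\norm{b_\la}_{L^m}.\]
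Thus $\norm{d_\la}_{L^2}\le c\la^{-\eps}$, and \eqref{eq:boot} for the set of all frequencies bounds $Z$. Finally, \eqref{eq:bl} shows that $b_\la d_\la$ has norm at most $c\la^{-\eps}$ in $L^1$ and in $L^s$, while $\norm{g_\la}_{L^q}^2\le c\norm{\A}_{L^p}\norm{b_\la d_\la}_{L^1}$.
\end{proof}

\subsection{Limiting process}
Let $\Lambda:=(1-\partial_t^2)^{1/4}$. For $1<r<\infty$ let $\W_r$ be the space of fields on $\R^{1+d}$ with finite norm $\norm{\Lambda\phi}_{L^r}+\norm{\nabla\phi}_{L^r}$. By the Marcinkiewicz multiplier theorem it embeds into the Bessel potential space $H^{1/2,r}(\R^{1+d})$. Hence it embeds compactly into $L^r_{loc}$ and, for large $r$, into $C_{loc}$. The elements of $(\W_{r'})'$ have the form $\Lambda g+\dv G$ with $g,G\in L^r$. Let $\mathbb P$ be the Leray projection in $\R^d$ and $\bar\rho\in[\rho_*,\rho^*]$. The same multiplier theorem shows that
\begin{equation}\label{eq:L}
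\mathcal L^{-1}\mathbb P:(\W_{r'})'\to\W_r\text{ is bounded, where }\mathcal L:=1+\bar\rho\,\partial_t-\Delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
By \eqref{eq:reg} and the weak formulation, Proposition \ref{prop:comp} applies to $(\rho_n,u_n)$. Since $\rho_n\ge\rho_*$, we have $u_n\to u$ in $L^r$ for all $r<m$. Moreover, $n^{-1}|Du_n|^2Du_n\to0$ in $L^{4/3}$. Using \eqref{eq:en}, we see that the limit satisfies \eqref{eq:weak} and \eqref{eq:energy} with $\xi$ in place of $S(\rho,Du)$. It remains to identify $\xi$ in $I'\times\Omega$, for any open interval $I'\Subset I$. We choose $\chi=1$ in $I'$.

By Proposition \ref{prop:half} we may assume that the functions
\[1+|\nabla u_n|^p+|\nabla u|^p+|\xi|^{p'}+Z_n^q\]
converge weakly$^*$ to a Radon measure $\mu$. For $z_0=(t_0,x_0)$ let $Q_R:=(t_0-R^2,t_0+R^2)\times B_R(x_0)$. Almost every $z_0\in I'\times\Omega$ is a Lebesgue point of $\rho$, $Du$, and $\xi$ with respect to these cylinders, and satisfies $\mu(\overline{Q_R})\le c|Q_R|$ for small $R$. We fix such a point and denote the three values by $\bar\rho$, $\bar D$, $\bar\xi$. Constants may depend on $z_0$, and they depend on $R$ only where this is indicated. For each small $R$ we pass to subsequences freely. We call numbers $a_n(R)$ \emph{negligible} if $\limsup_na_n(R)=o(|Q_R|^{1/s})$ as $R\searrow0$.

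\emph{Step 1: Freezing the density.} Let $\mathcal T$ be the space of solenoidal fields in $C_0^\infty(Q_{R/2})$, normed by $\W_{s'}$. Set
\[B_n(\phi):=-\iint(\rho_n-\bar\rho)U_n\cdot\partial_t\phi+(U_n\otimes\rho_nu_n):\nabla\phi,\]
and define $B$ likewise for the limit. We claim that $\norm{B_n-B}_{\mathcal T'}$ is negligible.

Let $\phi\in\mathcal T$ have norm one, and let $\phi_\la:=\la^{-1/2}\partial_t\Delta_\la\phi$. We subtract $\bar\rho\Delta_\la U_n$ from \eqref{eq:comm} and test with $-\partial_t\Delta_\la\phi$. This gives
\[B_n(\Delta_\la^2\phi)=-\iint\big((\rho_n-\bar\rho)X_{\la,n}+g_{\la,n}\big)\cdot\phi_\la+\iint R_{\la,n}:\la^{-1}\partial_t\Delta_\la\nabla\phi.\]
The square function $(\sum_\la|\phi_\la|^2)^{1/2}$ and the fields $\la^{-1}\partial_t\Delta_\la\nabla\phi$ are bounded in $L^{s'}$. By the decay of $k$, the $L^{q'}$-norm of $\phi_\la$ outside of $Q_R$ is at most $c_R/\la$. Let $1/a:=1/s-1/q$ and $P_N:=\sum_{\la\ge N}\Delta_\la^2$. Then Proposition \ref{prop:half} yields
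\[|B_n(P_N\phi)|\le c\norm{\rho_n-\bar\rho}_{L^a(Q_R)}\norm{Z_n}_{L^q(Q_R)}+c_RN^{-\eps}.\]
The coefficients of $B_n$ converge in $L^s$, because $2s<m$. So $B(P_N\phi)$ is bounded by the upper limit of the right-hand side. Since $\id-P_N$ is a convolution with a Schwartz function, it also follows that $(B_n-B)(\phi-P_N\phi)\to0$ uniformly in $\phi$. Letting first $n$ and then $N$ tend to infinity, we get
\[\limsup_n\norm{B_n-B}_{\mathcal T'}\le c\norm{\rho-\bar\rho}_{L^a(Q_R)}\,\mu(\overline{Q_R})^{1/q}=o(|Q_R|^{1/s}).\]

\emph{Step 2: A comparison flow of constant density.} Let
\[w_n:=u_n-u,\qquad G_n:=S(\rho_n,Du_n)-\xi,\qquad F_n:=\one_{Q_R}(G_n-\nabla w_n).\]
As $p<p'$, we have $F_n\rightharpoonup0$ in $L^p$ and $\limsup_n\norm{F_n}_{L^p}^p\le c|Q_R|$. Let $F_n'$ be $F_n\one_{\{|F_n|\le1/R\}}$ minus its weak$^*$ limit. Then $F_n'$ is bounded, tends to zero weakly, and
\[\limsup_n\norm{F_n'}_{L^p}^p\le c|Q_R|,\qquad\limsup_n\norm{F_n-F_n'}_{L^s}^s\le cR^{p-s}|Q_R|.\]
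By the momentum equations, $\ell_n:=\mathcal Lw_n-\dv F_n'$ acts on $\phi\in\mathcal T$ as
\begin{align*}
\ell_n(\phi)={}&(B-B_n)(\phi)+\iint\big(w_n+(\rho_n-\rho)f\big)\cdot\phi\\
&-\iint\big(n^{-1}|Du_n|^2Du_n+F_n-F_n'\big):\nabla\phi.
\end{align*}
So $\norm{\ell_n}_{\mathcal T'}$ is negligible, and $\ell_n(\phi)\to0$ for each $\phi\in\mathcal T$. We extend $\ell_n|_{\mathcal T}$ to $\W_{s'}$ by the Hahn--Banach theorem and subtract the weak$^*$ limit, which vanishes on $\mathcal T$. The resulting extensions $\ell_n'$ have negligible norms and tend to zero weakly. Define
\[v_n:=\mathcal L^{-1}\mathbb P\dv F_n',\qquad y_n:=\mathcal L^{-1}\mathbb P\,\ell_n'.\]
By \eqref{eq:L}, $\norm{\nabla y_n}_{L^s}$ is negligible and $y_n\to0$ in $L^s(Q_R)$. Also $v_n\rightharpoonup0$ in every $\W_r$, and
\begin{equation}\label{eq:v1}
v_n\to0\text{ uniformly in }Q_R,\qquad\limsup_n\norm{\nabla v_n}_{L^p}^p\le c|Q_R|.
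\end{equation}
The remainder $h_n:=w_n-v_n-y_n$ is divergence-free and tends to zero in $L^s(Q_{R/2})$. Its curl solves $\mathcal L(\nabla h_n-\nabla h_n^T)=0$ in $Q_{R/2}$. By interior estimates for the heat equation, $\Delta h_n=\dv(\nabla h_n-\nabla h_n^T)$ tends to zero locally uniformly. Interior estimates for the Laplacian, applied at each time, give $\nabla h_n\to0$ in $L^s(Q_{R/4})$.

In $Q_R$ we have $v_n=\dv\big((\int_{x_{0,1}}^{x_1}v_n\,dx_1)\otimes e_1\big)$, and this tensor tends to zero uniformly. Let $H_n$ be $\nabla v_n-\nabla w_n+F_n'-F_n$ minus this tensor. The equation of $v_n$ and the above bounds show that
\begin{equation}\label{eq:v2}
\begin{gathered}
\bar\rho\,\partial_tv_n=\dv(G_n+H_n)\quad\text{solenoidally in }Q_R,\\
\norm{\nabla v_n-\nabla w_n}_{L^s(Q_{R/4})}+\norm{H_n}_{L^s(Q_{R/4})}\text{ is negligible.}
\end{gathered}
\end{equation}

\emph{Step 3: Blow-up and Lipschitz truncation.} Let $R_j=4r_j\searrow0$ and $Q:=(-1,1)\times B_1(0)$. For an index $n=n_j$ to be chosen, a tilde denotes composition with $(t,x)\mapsto(t_0+r_j^2t,x_0+r_jx)$, where $v_n$ and $w_n$ are in addition divided by $r_j$. Then $\bar\rho\,\partial_t\tilde v_j=\dv(\tilde G_j+\tilde H_j)$ solenoidally in $Q$. For fixed $R$ we have $\rho_n\to\rho$ in $L^1$, $G_n\rightharpoonup0$, and $\limsup_n\fint_{Q_R}|G_n|^{p'}\le c$. Together with \eqref{eq:v1} and \eqref{eq:v2}, this allows us to choose $n_j$ so large that in $Q$
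\begin{gather*}
\tilde v_j\to0\text{ uniformly},\qquad\nabla\tilde v_j\rightharpoonup0\text{ in }L^p,\qquad\tilde G_j\rightharpoonup0\text{ in }L^{p'},\\
\nabla\tilde v_j-\nabla\tilde w_j\to0\text{ and }\tilde H_j\to0\text{ in }L^s,\qquad\tilde\rho_j\to\bar\rho\text{ in }L^1.
\end{gather*}
The rescalings of $Du$ and $\xi$ tend to $\bar D$ and $\bar\xi$ in $L^1(Q)$. Set
\[G_j^0:=S(\bar\rho,\bar D+D\tilde v_j)-\bar\xi.\]
This sequence is bounded in $L^{p'}$. Since $S$ is uniformly continuous on bounded sets, $G_j^0-\tilde G_j\to0$ in measure, and hence in $L^s$. So $G_j^0\rightharpoonup0$ in $L^{p'}$, and $G^1_j:=\tilde G_j-G_j^0+\tilde H_j\to0$ in $L^s$. With $C:=\bar\xi-S(\bar\rho,\bar D)$ we have
\[(G_j^0+C):\nabla\tilde v_j=\big(S(\bar\rho,\bar D+D\tilde v_j)-S(\bar\rho,\bar D)\big):D\tilde v_j\ge0.\]
We divide the equation of $\tilde v_j$ by the constant $\bar\rho$ and apply Theorem \ref{thm:bds}. By Chebyshev's inequality, the last expression tends to zero in measure in $\frac18Q$. By Lemma \ref{lem:dm}, so does $D\tilde v_j$. Thus $G_j^0\to-C$ in measure in $\frac18Q$. As $G_j^0\rightharpoonup0$, we conclude that $C=0$, that is, $\xi(z_0)=S(\rho(z_0),Du(z_0))$.
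\end{proof}

\appendix
\section{Appendix}

We need the following part of the solenoidal Lipschitz truncation theorem.

\begin{Theorem}\label{thm:bds}
Let $Q=(-1,1)\times B_1(0)$ and $1<s<\min(p,p')$. Let $(v_j)$ be divergence-free and bounded in $L^\infty(-1,1;L^s(B_1))$, and let it tend to zero weakly in $L^p(-1,1;W^{1,p}(B_1))$ and strongly in $L^s(Q)$. Let $G^0_j\rightharpoonup0$ in $L^{p'}(Q)$, $G^1_j\to0$ in $L^s(Q)$, and $\partial_tv_j=\dv(G_j^0+G_j^1)$ solenoidally in $Q$. Then there are a function $\zeta$ with $\one_{\frac18Q}\le\zeta\le\one_{\frac16Q}$ and open sets $O_{j,k}\subset Q$ such that, for each $C\in L^{p'}(Q)$ and all large $k$,
\[\limsup_j|O_{j,k}|\le c\,2^{-k},\qquad\limsup_j\Big|\int_{Q\setminus O_{j,k}}(G_j^0+C):\nabla v_j\,\zeta\Big|\le c\,2^{-k/p}.\]
\end{Theorem}
\begin{proof}
For $d=3$ see \cite[Theorem 2.2, Corollary 2.4]{BDS} and the restatement in \cite[Lemma 2.7]{ST}. For $d=2$ we regard all fields as three-dimensional and independent of $x_3$. The equation is preserved, since integrating the first two components of a solenoidal test field in $x_3$ gives a planar solenoidal test field. The assertion then holds in the three-dimensional cylinder. This is the form used in Subsection 3.4, where it gives convergence in measure of the planar fields by Fubini's theorem.
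\end{proof}

The last lemma is a version with a parameter of an observation in \cite{DM}.

\begin{Lemma}\label{lem:dm}
For $\delta,N>0$ there is $c>0$ such that $(S(\rho,D)-S(\rho,E)):(D-E)\ge c$ whenever $\rho+|E|\le N$ and $|D-E|\ge\delta$.
\end{Lemma}
\begin{proof}
By monotonicity the expression increases as $D$ moves away from $E$ along a ray. So we may assume $|D-E|=\delta$. The expression is then a positive, continuous function on a compact set.
\end{proof}

\end{document}
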